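\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\p}{\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cov}{covol}

\begin{document}

\title{Twisted connected sums from arbitrary building blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove matching theorems for twisted connected sums which make no
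assumption on the origin of the summands. Every simply-connected
asymptotically cylindrical Calabi--Yau 3-fold with cross-section
$S^1\times K3$ can be deformed to give one half of a compact 7-manifold
with holonomy $G_2$. The other half comes from a Fano 3-fold of Picard
rank one whose K3 divisors have degree at most~6. Further, any two building
blocks whose polarizing lattices have total rank at most~12 can be deformed
so that they match. Examples show that both numbers, 6 and~12, are optimal.
\end{abstract}

\maketitle

This paper is about the question of which asymptotically cylindrical
Calabi--Yau 3-folds can be used to build compact manifolds with holonomy
$G_2$. The twisted connected sum of Kovalev~\cite{K}, which develops a
suggestion of Donaldson, takes two such 3-folds, multiplies each by a circle
and joins the ends. Each 3-fold is the complement of an anticanonical K3
fibre in a projective 3-fold, called a building block. The analysis is well
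understood \cite{K,HHN,CHNP2}. What limits the construction is the matching
condition: the two K3 surfaces have to be hyper-K\"ahler rotations of each
other.

Theorem~6.44 of~\cite{K} asserts that the condition can be met, after a
deformation, if both blocks are blow-ups of Fano 3-folds. Corti, Haskins,
Nordstr\"om and Pacini~\cite{CHNP2} corrected the matching argument and
extended it to semi-Fano 3-folds. Their general existence result covers all
pairs of semi-Fano families whose Picard ranks add up to at most~11, and they
give criteria for larger ranks which can be tested once the lattices are
known. Other matchings have been found for blocks arising from
non-symplectic involutions~\cite{KL}, for non-orthogonal configurations of
lattices~\cite{CN} and, by a large computer search, for blocks arising from
projecting tops~\cite{BHL}. All this work starts from particular
constructions of blocks.

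We treat all blocks at once. We show that every block can be deformed to match
a block obtained from $\CP^3$, from a quadric, or from a sextic double solid
(Theorem~\ref{partner}). The K3 divisors of these three Fano 3-folds have
degrees 4, 6 and~2. We also show that two arbitrary blocks can be deformed to
match if their polarizing lattices have total rank at most~12
(Theorem~\ref{twelve}). The first statement is false without degree~6, and the
second is false for total rank~13.

The reduction to a problem about lattices, in~\S\ref{deform}, follows
\cite{Be} and~\cite{CHNP2}. That problem is not solvable for general
sublattices of the K3 lattice, so we need to know what is special about the
lattices of blocks. The answer is an inequality, stated in~\S\ref{ineq} and
proved in~\S\ref{pf.key}, and this is the main new ingredient. The K3
fibration of a block moves in a family covering the period domain, which
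forces it to have many singular fibres. On the other hand, Poisson summation
shows that it can have only a few if the discriminant of the lattice is
large. The two theorems are deduced in \S\ref{fano} and~\S\ref{rank}, and the
examples are in~\S\ref{examples}.

\section{Building blocks and the matching condition}
\label{blocks}

We write $U$ for the hyperbolic plane and $L$ for the K3 lattice. For a
lattice $P$, we denote by $P^*$ the dual, by $P(k)$ the lattice with the form
multiplied by~$k$, and by $\disc P$ the absolute value of the determinant.
Put $q(v)=v^2/2$. A {\em root} is a vector with $q=-1$. A {\em value} of $P$
means a value of~$q$, and a {\em primitive value} is one taken on a primitive
vector.

\begin{defi}
A {\em block} is a pair $(Z,S)$, where $Z$ is a smooth simply-connected
projective 3-fold and $S\in|-K_Z|$ is a smooth K3 surface which is the fibre
over $\infty$ of a morphism $f:Z\to\CP^1$. Its {\em polarizing lattice} $N$ is
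the saturation of the image of $H^2(Z,\Z)$ in $H^2(S,\Z)\cong L$. We put
$$
r=\rk N,\qquad T=N^\bot,\qquad m=\rk T=22-r,\qquad D=\disc T=\disc N.
$$
\end{defi}

This includes the building blocks of~\cite{CHNP2}. There is no condition on
the singular fibres. Serre duality and the ideal sequence of $S$ give
$H^i(\OO_Z)=0$ for $i>0$. Hence $N$ has signature $(1,r-1)$ and $T$ has
signature $(2,m-2)$. A {\em deformation} of a block is another member of a
smooth projective family of blocks over a connected base. It has the same
lattices.

\begin{defi}
Two blocks $(Z_\pm,S_\pm)$ {\em match} if there are isometries
$H^2(S_\pm,\Z)\cong L$ and pairwise orthogonal vectors $k_+,k_-,k_0\in L_\R$ of
square~1, such that $k_\pm$ is the restriction of a K\"ahler class on $Z_\pm$
and $H^{2,0}(S_\pm)=\C(k_\mp\pm ik_0)$.
\end{defi}

By \cite[Theorem~D]{HHN}, the complements $Z_\pm\setminus S_\pm$ carry
asymptotically cylindrical Calabi--Yau metrics in the given K\"ahler classes.
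If the blocks match then the twisted connected sum $M$ of these manifolds is
defined and has torsion-free $G_2$-structures (\cite[Theorem~5.34]{K},
\cite[Theorem~3.12]{CHNP2}). Each $\pi_1(Z_\pm\setminus S_\pm)$ is finite and
generated by a loop around $S_\pm$ (see the remark in~\S\ref{pf.key}). So
$\pi_1(M)$ is finite, by van Kampen's theorem, and the holonomy is
exactly~$G_2$~\cite{J}.

A Fano 3-fold gives a block by blowing up the smooth base curve of an
anticanonical pencil~\cite{K}. For a double cover of $\CP^3$ branched in a
sextic, for $\CP^3$, and for a quadric in $\CP^4$, the polarizing lattice is
respectively $\langle2\rangle$, $\langle4\rangle$ and $\langle6\rangle$.
We can now state the main results.

\begin{thrm}\label{partner}
Every block has a deformation which matches a block obtained from a sextic
double solid, from $\CP^3$, or from a quadric 3-fold. In particular, every
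block can be deformed to give one half of a compact 7-manifold with
holonomy~$G_2$.
\end{thrm}

\begin{thrm}\label{twelve}
Any two blocks with $r_++r_-\le12$ have deformations which match, and hence
give a compact 7-manifold with holonomy~$G_2$.
\end{thrm}

\begin{remarks}
(i) By \cite[Theorem~C]{HHN}, every simply-connected asymptotically
cylindrical 3-fold with holonomy $SU(3)$ and cross-section $S^1\times K3$ is
$Z\setminus S$ for a block. So the theorems apply to all these 3-folds.

(ii) We show in \S\ref{examples} that 12 cannot be replaced by 13, and that
neither the quadric nor $\CP^3$ can be left out of Theorem~\ref{partner}. We do
not decide whether the double solid can be left out. Particular pairs of total
rank above~12, for instance of Fano type, may of course still match;
Proposition~\ref{perp} gives a sufficient condition.
\end{remarks}

\section{Deformations of the K3 fibre}
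\label{deform}

Identify $H^2(S,\Z)$ with $L$, and let $\DD$ be the component of
$\{[\omega]\in\mathbb P(T_\C):\omega^2=0,\ (\omega,\bar\omega)>0\}$ which
contains the period of~$S$. It has dimension $m-2$. The next result is known
for Fano 3-folds \cite{K,Be} and for semi-Fano 3-folds~\cite{CHNP1}. We apply
Beauville's argument directly to the block.

\begin{prop}\label{generic}
For every block there are a family of deformations $(Z_b,S_b)$ over a smooth
irreducible variety $B$, with trivial monodromy on $N$, and a non-empty open
convex cone $\KK\subset N_\R$, with the following properties.

(i) For each $b$, every class in $\KK$ is the restriction of a K\"ahler class
on~$Z_b$.

(ii) Every point of $\DD$ outside a proper closed analytic subset is the
period of some $S_b$, for a marking which is the given one on~$N$.
\end{prop}

\begin{proof}
A pair consisting of a smooth projective variety and a smooth anticanonical
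divisor has unobstructed deformations~\cite{I}. The tangent space is
$H^1(T_Z(-\log S))$. Contraction with a 3-form having a simple pole along $S$
identifies the map from this space to $H^1(T_S)$ with the first map in the
exact residue sequence
$$
H^1(\Omega_Z^2(\log S))\to H^1(\Omega^1_S)\to H^2(\Omega^2_Z).
$$
The second map is dual to the restriction $H^{1,1}(Z)\to H^{1,1}(S)$. So the
image of the first is $H^{1,1}(S)\cap T_\C$, and the period map from the
Kuranishi space of the pair to $\DD$ is a submersion.

Since $H^2(\OO_Z)=0$, a sufficiently ample line bundle and its sections extend
over the Kuranishi family. This family therefore maps to an irreducible
component of a Hilbert scheme of pairs. Let $B$ be a resolution of the open
part of that component where both members of the pair are smooth. All these
pairs are blocks. Indeed, $H^1(\OO_{Z_b})=0$ implies that $S_b$ is
anticanonical and that a generating section of its trivial normal bundle
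lifts to~$Z_b$.

The monodromy on $H^2(Z_b,\Q)$ preserves an ample class, so it is finite by
the Hodge index theorem. After passing to a finite cover of $B$ it is trivial,
and the monodromy on $L$ lies in a torsion-free finite index subgroup $\Gamma$
of the group of isometries which fix $N$ pointwise and preserve~$\DD$. The
period map $B\to\Gamma\backslash\DD$ is algebraic by Borel's
theorem~\cite{Bo}, and it is dominant. Choose a basis of $H^2(Z_b,\Q)$
consisting of ample classes, and shrink $B$ to a Zariski open set where they
remain ample. This gives~(i). Chevalley's theorem gives~(ii).
\end{proof}

From now on such a family is fixed for each block. The next proof is the
perpendicular gluing argument of \cite[Proposition~6.18]{CHNP2}.

\begin{prop}\label{perp}
Suppose that $r_-\le10$ and that $N_-$ has a primitive embedding in~$T_+$. Then
the two blocks have deformations which match.
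\end{prop}

\begin{proof}
A primitive embedding in $L$ of an even lattice of signature $(1,r-1)$,
$r\le10$, is unique up to $O(L)$ \cite[Theorem~1.14.4]{N1}. So the markings can
be chosen with $N_+\perp N_-$. The lattice $P=(N_+\oplus N_-)^\bot$ has
positive index~1. Let $\KK_0$ be the component of its positive cone for which
$[k_-+ik_0]\in\DD_+$ when $k_-\in\KK_-$ and $k_0\in\KK_0$ are unit vectors.
Changing the sign of the marking of $S_-$ changes the signs of $\KK_-$ and
$\KK_0$ and preserves~$\DD_-$. We may therefore also assume that
$[k_+-ik_0]\in\DD_-$ for unit vectors $k_+\in\KK_+$.

The map $(k_-,k_0)\mapsto[k_-+ik_0]$ is open onto a totally real submanifold of
$\DD_+$ of maximal dimension. Indeed, its image is open in the fixed locus of
complex conjugation composed with the involution equal to $1$ on $N_-$ and
$-1$ on~$P$. A proper analytic subset meets such a submanifold in a nowhere
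dense set. The same holds for $\DD_-$. So for a general triple of unit vectors
in $\KK_+\times\KK_-\times\KK_0$ both periods are realized, by
Proposition~\ref{generic}.
\end{proof}

To find embeddings we use the following consequence of strong
approximation~\cite{Kn1,Hs}.

\begin{prop}\label{hasse}
Let $T$ be an indefinite lattice and $P$ a non-degenerate lattice with
$\rk P\le\rk T-3$. If $P$ embeds in $T$ over $\R$, and primitively over every
$\Z_p$, then $P$ embeds primitively in~$T$.
\end{prop}

\section{An inequality for the lattice of a block}
\label{ineq}

Call a block {\em isotrivial} if, for every $b\in B$, the smooth fibres of
$Z_b\to\CP^1$ have locally constant periods.

\begin{thrm}\label{key}
(i) An isotrivial block has $D\le2^m$. If $m\ge3$ then also $2T^*\subset T$.
Its polarizing lattice is not $U(2)\oplus E_8(-2)$.

(ii) Consider a block which is not isotrivial, and suppose that $m\ge6$ or that
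$T$ does not contain~$U$. Let $t>0$, and let $T_0\subset T$ be an
$O(T)$-invariant sublattice of finite index containing all roots. Put
$$
\Lambda=\sqrt t\,T_0\subset T_\R,\qquad w=1+t^{-m/2}(\disc T_0)^{-1/2}.
$$
Put $w'=w$ if $\Lambda\subset\Lambda^*$, and $w'=1$ otherwise. Then at least one
of the following holds.
\begin{itemize}
\item[(a)] $T$ has a root, and $2m\,e^{-2\pi t}\,w'\le w$.
\item[(b)] $T$ has a primitive totally isotropic sublattice $I$ of rank~2 with
$$
\frac{m\,\Theta}{2\pi\iota t}\le w .
$$
Here $\iota=[I:I\cap T_0]$, and $\Theta=\sum_{v\in K}e^{\pi v^2}\ge1$ is a sum
over the negative-definite lattice $K=(I_\R^\bot\cap\Lambda)/(I_\R\cap\Lambda)$.
\item[(c)] $T$ has a primitive isotropic vector $a$ and a vector $u\perp a$
with $q(u)>0$ and
$$
\frac{m\sqrt{q(u)}}{2\pi\iota\sqrt t}\,w'\le w,
\qquad\text{where }\iota=[\Z a:\Z a\cap T_0].
$$
\end{itemize}
\end{thrm}

The proof occupies the next section. We shall mostly take $T_0=T$, and then
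use that
\begin{equation}\label{Dbound}
1<\mu m\le w\quad\text{implies}\quad D\le t^{-m}(\mu m-1)^{-2}.
\end{equation}

\section{Proof of Theorem~\ref{key}}
\label{pf.key}

We let $b$ vary in a small general ball in~$B$. Over this ball the period map
of $S_b$ is a submersion to $\DD$, and the critical values of the fibrations
$f_b$ form disjoint holomorphic sections. Let $\Sigma\subset\C$ be the set of
critical values and $s$ the coordinate on~$\C$. Choose meromorphic 3-forms
$\Omega_b$ with divisor $-S_b$, depending holomorphically on~$b$. The class of
$\Omega_b/ds$ on the fibre is a multivalued holomorphic function
$\omega(s,b)\in T_\C$. Put $h=(\omega,\bar\omega)>0$. Near $s=\infty$ the
function $s\omega$ is holomorphic and represents a point of~$\DD$.

Each monodromy transformation $\gamma$ of $f_b$ is an isometry of $L$
fixing~$N$, so
\begin{equation}\label{stable}
(\gamma-1)T^*\subset T.
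\end{equation}
By the global invariant cycle theorem, no non-zero vector of $T$ is fixed by
the whole monodromy group.

\begin{proof}[Proof of Theorem~\ref{key}(i)]
Let $\gamma\ne1$ be a monodromy transformation. It fixes every point of an open
subset of~$\DD$. If $m\ge3$, this gives $\gamma=-1$ on $T$, and $2T^*\subset T$
by~\eqref{stable}. If $m=2$ then $\gamma$ is a rotation and
$D\le\det(\gamma-1)\le4$.

Suppose that $N\cong U(2)\oplus E_8(-2)$. Let $C\to\CP^1$ be the double cover
which kills the monodromy. By the Torelli theorem the family of smooth fibres
becomes a product over~$C$. So $Z_b$ is birational to $(S_b\times C)/\Z_2$,
where the involution of $S_b$ has invariant lattice~$N$. Such an involution has
no fixed points~\cite{N2}. This contradicts $\pi_1(Z_b)=1$.
\end{proof}

We next describe $\omega$ near a point $x\in\Sigma$. In local calculations we
translate $s$ so that $x=0$, and write $s=e^{2\pi i\tau}$ and
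$y=\operatorname{Im}\tau=(4\pi)^{-1}\log|s|^{-2}$. The local monodromy is
$\gamma=\gamma_0\exp X$, where $\gamma_0$ has finite order and commutes with
the nilpotent~$X$. By regularity of the Gauss--Manin connection there is a
rational number $\beta=\beta_x$ such that
\begin{equation}\label{expand}
\omega=\exp(\tau X)\sum_{-\beta\le\rho<1-\beta}s^\rho\,\psi_\rho(s,b).
\end{equation}
Here $\psi_\rho$ is holomorphic with values in the $e^{2\pi i\rho}$-eigenspace
of $\gamma_0$, and $\psi=\psi_{-\beta}(0,b)$ is not zero for general~$b$. By
the nilpotent orbit theorem~\cite{Sch}, $[\exp(\tau X)\psi]\in\DD$ for
large~$y$. Hence
\begin{equation}\label{hnorm}
C^{-1}|s|^{-2\beta}\le h\le C|s|^{-2\beta}y^2 .
\end{equation}
Near a general point of a fibre component of multiplicity $\mu$ we have
$s=z^\mu$, and $\Omega_b$ has no zero there. Integrating over this part of the
nearby fibres gives $h\ge C^{-1}|s|^{-2(1-1/\mu)}$. Therefore
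\begin{equation}\label{beta}
\beta_x\ge1-1/\mu\ge0 .
\end{equation}

The vector $\zeta=\p_s\omega-h^{-1}(\p_s\omega,\bar\omega)\omega$ is orthogonal
to $\omega$ and $\bar\omega$. Writing $|\zeta|^2=-(\zeta,\bar\zeta)$, we have
$$
\kappa:=-\p_s\p_{\bar s}\log h=|\zeta|^2/h\ge0 .
$$
We use the following form of the maximum principle. Let $g\not\equiv-\infty$ be
subharmonic on $\C\setminus\Sigma$, with $g\le(\mu_x+o(1))\log|s-x|^2$ near each
$x\in\Sigma$ and $g\le\mu_\infty\log|s|^2+O(1)$ near~$\infty$. Then
\begin{equation}\label{mass}
\textstyle\sum_x\mu_x\le\mu_\infty .
\end{equation}
For $g=-\log h$ this shows that
$$
\lambda:=1-\textstyle\sum_x\beta_x\ge0 .
$$
If $\lambda=0$ then $-\log h-\sum\beta_x\log|s-x|^2$ is bounded above,
by~\eqref{hnorm}. It is then constant, so $\zeta=0$ and the block is isotrivial.

\begin{remark}
The general fibre of $f_b$ is simply-connected. So $\pi_1(Z_b\setminus S_b)$ is
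the free product of cyclic groups whose orders are the multiplicities of the
multiple fibres, and the loop around $S_b$ is the product of the generators. By
\eqref{beta} and $\lambda\ge0$, either there is at most one multiple fibre or
there are exactly two, both double. The second case would give
$\pi_1(Z_b)=\Z_2$. This justifies the assertion on fundamental groups
in~\S\ref{blocks}.
\end{remark}

For the rest of this section we assume the hypotheses of (ii), so $m\ge3$ and
$\lambda>0$. Call $x\in\Sigma$ {\em special} if $\beta_x=0$, $\gamma\ne1$, and
$\gamma_0$ is the identity or a reflection. Let $\epsilon_x\in\{1,2\}$ then be
the order of~$\gamma_0$. The first step is a lower bound for the number of
special points. It is a version of the Reid--Tai calculation for orthogonal
modular varieties, cf.~\cite{GHS}.

\begin{prop}\label{many}
One has $m\lambda\le\sum_{x\text{ special}}1/\epsilon_x$.
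\end{prop}

\begin{proof}
The map $(s,b)\mapsto[\omega]$ has generic rank $m-2$ and is not constant
in~$s$. So we can choose coordinates $b_1,\dots,b_{m-3}$ among those of the ball
such that
$$
J=\frac{\det(\omega,\p_s\omega,\p_{b_1}\omega,\dots,\p_{b_{m-3}}\omega,\eta)}
{(\eta,\omega)}
$$
is not identically zero. The first $m-1$ columns lie in $\omega^\bot$, so $J$
does not depend on the vector $\eta\notin\omega^\bot$. Fix a general~$b$. Then
$J^2$ is a single-valued meromorphic function of~$s$, and $J=O(s^{-m})$ at
infinity. Let $\pi_x$ be the order of the pole of $J$ at $x$, negative for a
zero. Then $m\le\sum\pi_x$. It suffices to show that $\pi_x\le1/\epsilon_x$ at
the special points and $\pi_x\le m\beta_x$ at the others.

Translating $s$ by a function of $b$ does not change~$J$. Write the $m$
eigenvalues of $\gamma_0$ as $e^{2\pi i\rho}$ with $\rho\in[-\beta,1-\beta)$. Let
$\sigma$ be the sum of these exponents and $\rho_*$ the exponent congruent
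to $\beta$ modulo~$\Z$. Take $\eta=\exp(\tau X)\eta_0$, where $\eta_0$ is in the
$e^{2\pi i\beta}$-eigenspace and $(\eta_0,\psi)\ne0$. Then $(\eta,\omega)$ is
$s^{-\beta}$ times a unit. After removing the factor $\exp(\tau X)$, the
$\rho$-components of $\omega$, $s\p_s\omega$ and $\p_{b_j}\omega$ are all
$O(s^\rho)$, by~\eqref{expand}. Hence
$$
\pi_x\le1-\beta-(\sigma-\rho_*).
$$
If $\beta\ge\frac12$, we use $\sigma-\rho_*\ge-(m-1)\beta$ to obtain
$\pi_x\le1+(m-2)\beta\le m\beta$.

Let $\beta<\frac12$, so $\rho_*=\beta$. Let $k$ be the number of exponents in
$(\beta,1-\beta)$. These are symmetric about $\frac12$ and the others are
symmetric about~$0$. So $\sigma=k/2$ and $\pi_x\le1-k/2$. This settles the case
$k\ge2$. It also settles the case $\beta=0$, because $J$ is holomorphic when
$\beta=0$ and $\gamma=1$.

There remains $0<\beta<\frac12$ with $k\le1$. All Galois conjugates of
$e^{2\pi i\beta}$ now have exponents in $[-\beta,\beta]$. So $\beta$ is the
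largest reduced fraction below $\frac12$ with its denominator. Hence
$\beta\ge\frac13$ or $\beta\in\{\frac3{10},\frac14,\frac16\}$, and $m\ge4$ if
$\beta=\frac3{10}$. It follows that $1-k/2\le m\beta$, unless $k=0$ and either
$\beta=\frac14$, $m=3$, or $\beta=\frac16$, $m\le5$.

In these two cases the eigenvalues other than~$1$ are, respectively, $\pm i$ and
$e^{\pm\pi i/3}$. The fixed space of $\gamma_0$ is orthogonal to
$\exp(\tau X)\psi$. It is therefore negative-definite, and $\gamma$ is the
identity on it. Let $T'$ be its orthogonal complement in~$T$. As $T^*$ projects
onto $T'^*$, \eqref{stable} gives $(\gamma-1)T'^*\subset T'$. So $\disc T'$
divides $\det(\gamma-1)|_{T'}$, which is $2$ in the first case and $1$ in the
second. No even positive-definite binary lattice has discriminant $1$ or~$2$.
An even unimodular lattice of signature $(2,j)$ with $j\le3$ is $U\oplus U$,
which is excluded by hypothesis.
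\end{proof}

The second step is an upper bound. We use the Green function of
Kudla~\cite{Ku} for the Kudla--Millson form~\cite{KM}. The same forms underlie
the modularity of Noether--Lefschetz numbers~\cite{MP}, and the use of
positivity on both sides of the Poisson formula is in the spirit of~\cite{CE}.
For $v\in T_\R$ put
$$
R_v=4\pi|(v,\omega)|^2/h,\qquad \xi(v)=e^{\pi v^2}E(R_v),\qquad
E(R)=\int_R^\infty e^{-z}\,\frac{dz}z .
$$
Let $c=(w-1)^{-1}$, which is the covolume of $\Lambda$, and define
$$
G=\sum_{0\ne v\in\Lambda}\xi(v)+\frac1c\sum_{0\ne v\in\Lambda^*}\xi(v)\ \in(0,\infty].
$$
This function on $\DD$ is invariant under the monodromy. Note that
$\|v\|^2=R_v/\pi-v^2$ is the positive-definite form obtained by reversing the
sign on $\{\omega,\bar\omega\}^\bot$. We have
$\xi(v)\le e^{-\pi\|v\|^2}\log(1+1/R_v)$. The integral of $\log(1+1/R_v)$ over a
compact subset of $\DD$ is bounded uniformly for $v$ outside a neighbourhood
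of~$0$. Thus $G$ is finite almost everywhere. We choose $b$ so that $G$, as a
function on $\C\setminus\Sigma$, is finite somewhere.

\begin{prop}\label{few}
Suppose that $G\ge(\nu_x-o(1))\log|s-x|^{-2}$ near each special point~$x$. Then
$\sum\nu_x\le w\lambda$.
\end{prop}

\begin{proof}
Away from the zeros of $(v,\omega)$ we have
$\p_s\log R_v=(v,\zeta)/(v,\omega)$ and $\p_s\p_{\bar s}\log R_v=\kappa$. Hence
$$
\p_s\p_{\bar s}\,\xi(v)=\varphi(v):=
h^{-1}\bigl(4\pi|(v,\zeta)|^2-|\zeta|^2\bigr)e^{-\pi\|v\|^2}.
$$
At the zeros, $\xi(v)$ has logarithmic poles. So
$\p_s\p_{\bar s}\,\xi(v)\le\varphi(v)$ as distributions.

Split $\zeta$ into real and imaginary parts. The function
$(4\pi z^2-1)e^{-\pi z^2}$ on $\R$ is minus its own Fourier transform, so the
same is true of $\varphi$ as a function of~$v$. Since $\varphi$ is even in the
negative directions, it does not matter whether the transform is taken with the
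definite or the indefinite form. Poisson summation and $\varphi(0)=-\kappa$ give
$$
\sum_{0\ne v\in\Lambda}\varphi(v)+\frac1c\sum_{0\ne v\in\Lambda^*}\varphi(v)=w\kappa,
$$
with locally uniform convergence in~$s$.

Let $G_j$ be partial sums increasing to~$G$. On a small disc, for any
$\varepsilon>0$, the function $-G_j-w\log h+\varepsilon|s|^2$ is then subharmonic
for all large~$j$. Taking the decreasing limit and letting $\varepsilon\to0$,
we see that $g=-G-w\log h$ is subharmonic on $\C\setminus\Sigma$. Put $\nu_x=0$
at the points which are not special. As $G>0$, we can apply \eqref{mass} with
$\mu_x=\nu_x+w\beta_x$ and $\mu_\infty=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}(ii)]
We find a number $\nu_x$ as in Proposition~\ref{few} for each special point.
Propositions \ref{many} and~\ref{few}, with $\lambda>0$, then give a special
point with
\begin{equation}\label{cheap}
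m\,\epsilon_x\nu_x\le w .
\end{equation}
Note that $G\ge w'\sum_{0\ne v\in\Lambda}\xi(v)$. We write
$\epsilon=\epsilon_x$.

Suppose first that $X=0$. Then $\gamma$ is the reflection in a primitive vector
$\delta\in T$, and $\epsilon=2$. As $\delta$ is orthogonal to $[\psi]\in\DD$, it
has negative square. Applying \eqref{stable} to $v\in T^*$ with $(v,\delta)=1$
shows that $\delta$ is a root. By \eqref{expand}, $R_\delta=O(|s|)$. The two
vectors $\pm\sqrt t\,\delta\in\Lambda$ therefore allow us to take
$\nu_x=w'e^{-2\pi t}$. For such a point \eqref{cheap} is~(a).

Suppose now that $X\ne0$. By the description of limit mixed Hodge structures of
K3 type \cite{Sch,FS},
$$
\epsilon Xv=(v,a)u-(v,u)a ,
$$
where $a\in T$ is primitive and isotropic, $u\in T_\Q$ is orthogonal to $a$ and
not proportional to it, and $q(u)\ge0$. Further, $(X\psi,\bar\psi)\ne0$ if
$q(u)=0$, and $(X^2\psi,\bar\psi)\neq0$ if $q(u)>0$. Apply \eqref{stable} to
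$\gamma^\epsilon=\exp(\epsilon X)$ and to $v\in T^*$ with $(v,a)=1$. This gives
$u\in T+\Q a$, so we may assume that $u\in T$. Also,
$$
h=(\exp(2iyX)\psi,\bar\psi)+o(1).
$$
We shall bound sums of values of $E$ from below by treating them as Riemann
sums for
$$
\int_\R E(\pi z^2)\,dz=2,\qquad\int_{\R^2}E(\pi|z|^2)\,dz=1 .
$$
This is justified by first replacing $E$ with a smaller continuous function of
compact support.

If $q(u)>0$ then $h\sim4y^2q(u)|(a,\psi)|^2/\epsilon^2$ and
$(a,\omega)\to(a,\psi)\ne0$. For $v=j\iota\sqrt t\,a\in\Lambda$, $j\in\Z$, we find
$R_v\sim\pi j^2\iota^2\epsilon^2t/(y^2q(u))$. These vectors contribute at least
$(2-o(1))\,y\sqrt{q(u)}/(\iota\epsilon\sqrt t)$ to the sum over~$\Lambda$. So we
can take $\nu_x=w'\sqrt{q(u)}/(2\pi\iota\epsilon\sqrt t)$, and \eqref{cheap}
is~(c).

If $q(u)=0$, let $I$ be the saturation of $\Z a+\Z u$. The map
$v\mapsto(v,\psi)$ takes $I$ to a lattice in $\C$, of covolume $\alpha$ say, and
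$$
h=\frac{4y}\epsilon\,\bigl|\operatorname{Im}\bigl((a,\psi)\overline{(u,\psi)}\bigr)\bigr|+O(1)
\ge\frac{4y\alpha}{\epsilon}+O(1).
$$
Consider a coset of $I_\R\cap\Lambda$ in $I_\R^\bot\cap\Lambda$. On it $v^2$ is
constant, and the numbers $(v,\omega)$ form a translate of a lattice which
converges to one of covolume $t\iota\alpha$. The coset thus contributes at least
$(1-o(1))\,e^{\pi v^2}h/(4t\iota\alpha)$. Hence the sum over $\Lambda$ is at
least $(\Theta-o(1))\,y/(\epsilon\iota t)$.

The same calculation applies to $\Lambda^*$, with $K^*$ in place of~$K$. We have
$$
\sum_{v\in K^*}e^{\pi v^2}=\Theta\cdot\cov K,\qquad
c=\cov K\cdot\frac{\cov(I_\R\cap\Lambda)}{\cov(I_\R\cap\Lambda^*)}.
$$
The first identity is Poisson summation. The second holds because
$\Lambda/(I_\R^\bot\cap\Lambda)$ is dual to $I_\R\cap\Lambda^*$. So the second
term of $G$ has the same lower bound as the first. We can take
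$\nu_x=\Theta/(2\pi\epsilon\iota t)$, and \eqref{cheap} is~(b).
\end{proof}

\section{From a building block to a $G_2$-manifold}
\label{fano}

We recall some facts about an even lattice $P$ over $\Z_p$, for which
see~\cite{C}. Let $n_j$ be the rank of its Jordan component of scale $p^j$, and
let $v(P)=\sum jn_j$ be the valuation of its discriminant.
\begin{itemize}
\item If $n_0\ge2$, every unit is a value of~$P$.
\item If $q$ has a non-singular zero modulo $p$, for instance if $n_0\ge3$, then
$P$ contains~$U$. In that case every $p$-adic integer is a primitive value.
\item A space of dimension at least~5 over $\Q_p$ is isotropic. A space of
dimension~4 represents every square class, and one of dimension~3 misses at
most one.
\item Over $\Z_2$, an odd unimodular form is diagonalizable, and an even one is
a sum of binary forms.
\end{itemize}

\begin{lemma}\label{large}
Let $T$ be an even lattice of signature $(2,m-2)$ and discriminant $D$, and
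suppose that none of $1,2,3$ is a value of~$T$. Then $D>2^m$. Moreover:

(i) for $m=3$, one has $D\ge216$ if $T$ has a root and $D\ge128$ if $T$ is
isotropic;

(ii) for $m\ge4$, one has $D\ge108\cdot4^{m-4}$, and $D\ge432\cdot6^{m-4}$ if $T$
has a root.
\end{lemma}

\begin{proof}
(i) Let $\delta$ be a root and $D<216$. The projection of $T$ to $\delta^\bot$ is
a positive-definite binary lattice of discriminant $D/2$. It has a non-zero
vector of square at most $(2D/3)^{1/2}<12$. Lift this vector to $x\in T$ with
$(x,\delta)\in\{0,1\}$. Then $0\le q(x)\le5$. If $q(x)=0$ then $(x,\delta)=1$ and
$T\supset U$. Otherwise one of $x$, $x-\delta$, $x-2\delta$ has
$q\in\{1,2,3\}$. Both are excluded.

Let $a$ be primitive and isotropic, with $(a,T)=d\Z$, $d>0$. If $(x,a)=d$ then
$q(x+ja)=q(x)+jd$, so $d\ge4$. A generator $u$ of $a^\bot/a$ has $q(u)\ge4$. Thus
$D=d^2u^2\ge128$.

(ii) Let $F_p\subset\{1,2,3\}$ be the set of those numbers which are not values of
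$T\otimes\Z_p$, and put $v_p=v(T\otimes\Z_p)$. By Proposition~\ref{hasse} the
sets $F_p$ cover $\{1,2,3\}$. We claim the following.
\begin{enumerate}
\item If $p$ is odd and $F_p\ne\emptyset$, then $v_p\ge m-1$.
\item If $F_3\supset\{1,3\}$, then $v_3\ge2m-3$.
\item If $F_2\ne\emptyset$, then $v_2\ge m-2$. If $F_2$ contains $1$ or $3$, then
$v_2\ge m$.
\item If $F_2=\{1,2,3\}$, then $v_2\ge2m-1$, and $v_2\ge3m-3$ if $T$ has a root.
\end{enumerate}
If $F_p\ne\emptyset$ then $n_0\le2$, so $v_p\ge m-2$. For odd $p$, equality would
give $n_0=2$ and $n_1\ge2$, and then every number is a value. This proves (1).
In (2) we have $n_0,n_1\le1$. In the second part of (3) we have $n_0=0$.

For (4), let $A$ be a symmetric bilinear form over $\Z_2$ such that $A(x,x)$ is
never $1$, $2$ or~$3$. Then the unimodular component of $A$ has rank at most~1.
Indeed, an even binary unimodular form represents~$2$, and
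$\langle a_1,a_2\rangle$, with $a_1,a_2$ units, represents $a_1$ and $a_1+4a_2$,
hence $1$ or~$3$. Now $T\otimes\Z_2=A(2)$ for such an $A$, so $v_2\ge2m-1$. If
there is a root then $A=\langle-1\rangle\oplus A_1$. The form $A_1$ represents no
number $j+z^2$ with $j\in\{1,2,3\}$, hence none of $1,\dots,7$. So $A_1=A_2(2)$,
where $A_2$ represents none of $1,2,3$. This gives $v_2\ge m+(m-1)+(m-2)$.

By (1)--(4), $D$ is at least one of $5^{m-1}$, $2^{m-2}3^{m-1}$, $3^{2m-3}$,
$2^{2m-1}$. This is the first bound.

If there is a root then $2\notin F_3$, $1\notin F_5$ and $3\notin F_7$. If
$F_p\ne\emptyset$ for some $p\ge11$, or for two odd primes, then $D\ge11^{m-1}$.
If the only such odd prime is $5$ or $7$, then $D\ge2^{m-2}5^{m-1}$. If it is $3$,
then $D\ge2^m3^{m-1}$ or $D\ge2^{m-2}3^{2m-3}$. If there is none, then
$D\ge2^{3m-3}$. Each of these numbers is at least $432\cdot6^{m-4}$.

Finally, suppose that $m\le3$ and $D\le2^m$. Hermite's bound gives $x\ne0$ with
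$|x^2|\le(4/3)^{(m-1)/2}D^{1/m}<4$. This contradicts the hypothesis or~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partner}]
A vector with $q\in\{1,2,3\}$ is primitive. So by Proposition~\ref{perp} it is
enough to find one in the lattice $T$ of the block. Suppose that there is none.
Then $T$ does not contain $U$, and $D>2^m$, so Theorem~\ref{key}(ii) applies.
Take $T_0=T$, and note that $q(u)\ge4$ in case~(c).

If $T$ has a root, take $t=1/6$. The numbers $2e^{-\pi/3}$, $3/\pi$ and
$\sqrt6/\pi$ all exceed $0.7$. So each of (a), (b), (c) gives $0.7m\le w$. By
\eqref{Dbound}, $D<179$ if $m=3$, and $D\le400\cdot6^{m-4}$ if $m\ge4$. This
contradicts Lemma~\ref{large}.

If $T$ has no root, take $t=1/3$. Then (b) gives $0.47m\le w$ and (c) gives
$0.55m\le w$. For $m\ge4$ we obtain $D<105\cdot3^{m-4}$. For $m=3$ only (c) is
possible, so $T$ is isotropic and $D<64$. Again this contradicts
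Lemma~\ref{large}.
\end{proof}

\section{Pairs of blocks of total rank at most twelve}
\label{rank}

We first extract from Theorem~\ref{key} what is needed about the block of
larger rank.

\begin{prop}\label{bounds}
For a block with $r=8,9,10,11$ one has, respectively,
$$
D<3^{11},\qquad D<2^{17},\qquad D<2^{16},\qquad D<3^{10}.
$$
If $r=10$ or $11$, then no prime divides all the values of~$N$.
\end{prop}

\begin{proof}
For an isotrivial block the bounds follow from $D\le2^m$. Otherwise take
$T_0=T$, with $t=9/20$ for $m=14$ and $t=5/12$ for $m=13,12,11$. For these $t$,
each of (a), (b), (c) implies $2me^{-2\pi t}\le w$. We have
$2e^{-9\pi/10}>0.118$ and $2e^{-5\pi/6}>0.1458$. So \eqref{Dbound} bounds $D$ by
$169000$, $110000$, $65100$ and $42000$ respectively, which suffices.

The lattice $L\otimes\Z_p$ is $U^{11}$, and $N$ embeds primitively in $U^r$ with
complement $N(-1)$. By Witt's theorem for primitive sublattices of an even
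unimodular $\Z_p$-lattice \cite[\S4]{Kn2},
\begin{equation}\label{Tlocal}
T\otimes\Z_p\cong(N(-1)\oplus U^{11-r})\otimes\Z_p\qquad(r\le11).
\end{equation}
Now suppose that $N=N'(p)$ with $N'$ even, and put $d=\disc N'$.

If $r=11$ then $p=2$, by the bound on $D$. Also $d$ is even, as $N'$ has odd
rank. So $D\ge2^{12}$ and the block is not isotrivial. By \eqref{Tlocal} there
are no roots. With $t=1$, both (b) and (c) give $11/(2\pi)\le1+2^{-6}$, which is
false.

If $r=10$ then $p$ is $2$ or~$3$. For an isotrivial block, $2T^*\subset T$ would
force $p=2$ and $d=1$, that is, $N\cong U(2)\oplus E_8(-2)$. So the block is not
isotrivial. By \eqref{Tlocal}, $q\equiv x_1x_2\pmod p$ for two independent
linear forms on $T/pT$. Let $T_0$ be generated by the vectors with
$q\equiv-1\pmod p$. It is the sublattice of index $p$ given by
$x_1+x_2\equiv0$, and $w=1+(pt)^{-6}d^{-1/2}$.

If an isotropic vector $a$ is not in $T_0$, then exactly one of $x_1(a),x_2(a)$
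vanishes. Hence $p$ divides $q(u)$ for every $u\perp a$. So
$\sqrt{q(u)}/\iota\ge p^{-1/2}$ in all cases. The three alternatives now imply
$$
\text{(a) }\ 24e^{-2\pi t}w'\le w,\qquad
\text{(b) }\ \frac{6\Theta}{\pi pt}\le w,\qquad
\text{(c) }\ \frac{6w'}{\pi\sqrt{pt}}\le w .
$$
For $p=3$ take $t=5/12$. Then $w<1.3$, while all three left-hand sides
exceed~$1.5$.

For $p=2$ take $t=1/2$. All products in $T_0$ are even, so $w'=w$. Then (a) fails
because $e^\pi<24$, and (c) fails because $\pi<6$. If $d\ge2$ then
$w<1.8<6/\pi$, so (b) fails. If $d=1$ then $w=2$ and $\Lambda$ is unimodular.
Hence $K(-1)$ is $\Z^8$ or $E_8$, and has at least $112$ vectors of square~$2$.
So $\Theta\ge1+112e^{-2\pi}>1.2$, and (b) fails again.
\end{proof}

\begin{lemma}\label{local}
Let $P$ be an even lattice over $\Z_p$ of rank $r\ge5$.

(i) If $p$ is odd and $v(P)\le2r-6$, every element of $p\Z_p$ is a primitive
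value.

(ii) Let $p=2$, and suppose that $n_0+n_1\ge4$ or $v(P)\le2r-5$. Then every
element of $2\Z_2$ is a primitive value. If $P$ has an odd value, every element
of $\Z_2$ is a primitive value.

(iii) If $p=2$, $r\ge8$ and $v(P)\le3r-7$, every element of $4\Z_2$ is a
primitive value.
\end{lemma}

\begin{proof}
We have $v(P)\ge2r-2n_0-n_1$. Note also that if every $p$-adic integer is a value
of a proper orthogonal summand, then every $p$-adic integer is a primitive value
of $P$: one adds a primitive vector of the complement.

(i) Here $2n_0+n_1\ge6$. If $n_0\ge3$ or $n_1\ge3$, then $U$ or $U(p)$ is a
summand. Otherwise $n_0=n_1=2$, and these two components together take all
values.

(ii) We may assume that $P$ does not contain~$U$. Write the component of scale 2
as $A(2)$. Then $n_0\in\{0,2\}$, and $A$ is even if $n_0=2$, since otherwise $q$
has a non-singular zero modulo~2. So either hypothesis gives $n_0+n_1\ge4$.

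If $n_0=2$, then $P$ has a summand of rank~4 whose values include all units and
their doubles, hence everything. If $n_0=0$ and $A$ is even, then $U(2)$ is a
summand and there are no odd values. If $n_0=0$ and $A$ is odd, then $P$ has a
summand with $q=\sum_{j=1}^4a_jz_j^2$, where the $a_j$ are units. This form is
the sum of an even binary unimodular form and some $\langle a,a'\rangle$. So it
represents the doubles of all units, and all units congruent to $a$ or $a+2$
modulo~4, hence everything.

(iii) By (ii) we may assume that $n_0+n_1\le3$. The remaining components have
total rank at least~5, so they contain a primitive isotropic vector~$a$. As
$(a,P)\subset4\Z_2$, the lattice $Q=a^\bot/a$ has rank $n=r-2\ge6$ and
$v(Q)\le v(P)-4\le3n-5$. For $x\in a^\bot$, one of $x$ and $x+a$ is primitive. So
it suffices to show that the values of $Q$ include~$4\Z_2$.

We use Watson's transformation~\cite{W}. If $Q$ does not contain $U$, the vectors
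with even $q$ form a sublattice of index $2^k$, where $k\le2$. If $k=2$, all
units are values of~$Q$. Let $Q'$ be this sublattice with the form $q/2$, so
$v(Q')=v(Q)+2k-n$. We are done if $Q$ or $Q'$ contains~$U$. Otherwise define $k'$
and $Q''$ from $Q'$ in the same way.

If $k=0$ then $v(Q')\le2n-5$, and we apply (ii) to~$Q'$. If $k=k'=2$ then $Q$
takes all values. In the remaining cases $k\ge1$ and $k+k'\le3$, so
$v(Q'')\le n+1\le2n-5$. The lattice $Q''$ contains $2Q$ with the form $q/4$, and
therefore has an odd value. By (ii) it takes all values, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twelve}]
Assume that $r_+\ge r_-$. By Propositions \ref{perp} and~\ref{hasse} and by
\eqref{Tlocal}, it suffices to embed $Q=N_-\otimes\Z_p$ primitively in
$P\oplus U^{11-r_+}$ for each $p$, where $P=N_+(-1)\otimes\Z_p$. This is possible
if $r_++r_-\le11$, since $Q$ embeds primitively in~$U^{r_-}$.

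Let $r_++r_-=12$. It is enough to find a common primitive value of $P$ and~$Q$.
Indeed, let $x\in P$ be primitive and let $x_1,\dots,x_{r_-}$ be a basis of $Q$
with $q(x_1)=q(x)$. Let $e_j,f_j$, for $2\le j\le r_-$, be standard bases of the
hyperbolic planes. Then a primitive embedding is given by
$$
x_1\mapsto x+\sum_{l>1}(x_1,x_l)f_l,\qquad
x_j\mapsto e_j+q(x_j)f_j+\sum_{l>j}(x_j,x_l)f_l .
$$
If $r_-\ge5$, the common value $0$ will do. So let $r_-\le4$. Then
$8\le r_+\le11$ and Proposition~\ref{bounds} applies to~$N_+$.

Let $p$ be odd. Then $v(P)\le10\le2r_+-6$. By Lemma~\ref{local}(i) we are done if
$Q$ has a primitive value in~$p\Z_p$. Otherwise $Q$ is anisotropic modulo $p$,
hence unimodular of rank at most~2. If $r_-=2$, all units are values of $Q$, and
$P$ has a unit value by Proposition~\ref{bounds}. If $r_-=1$ then $v(P)\le9$, so
$n_0\ge2$ and all units are values of~$P$.

Let $p=2$. If $r_+\ge10$ then $v(P)\le15\le2r_+-5$ and $P$ has an odd value, so
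Lemma~\ref{local}(ii) applies.

If $r_+$ is $8$ or $9$ then $v(P)\le17\le3r_+-7$. By Lemma~\ref{local}(iii) we may
assume that every primitive value of $Q$ has valuation $0$ or~$1$. Then any
vector of $Q\otimes\Q_2$ on which $q$ has valuation $0$ or $1$ is a primitive
vector of~$Q$. So all numbers of valuation $0$ or $1$ are primitive values of $Q$
if $r_-=4$, and all outside one square class are if $r_-=3$.

For $r_+=8$ we thus need one value of $P$ of valuation at most~1. If there were
none, then $N_+=N'(4)$ with $N'$ even of signature $(1,7)$. Such a lattice is not
unimodular, and an even lattice of even rank cannot have discriminant~2. So
$D_+\ge3\cdot2^{16}>3^{11}$, a contradiction.

For $r_+=9$ we need two such values in different square classes. Here
$v(P)\le16$, so $n_0+n_1\ge2$. Hence the values of $P$ include all units, or the
doubles of all units, or two units of the form $a_1$ and $a_1+4a_2$ with $a_2$ a
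unit. This completes the proof.
\end{proof}

\section{Examples showing that the bounds are optimal}
\label{examples}

In a matching, $k_-$ is the real part of the period of $S_+$, so
$k_-\perp N_+$. Likewise $k_+\perp N_-$ and $k_0\perp N_\pm$. In particular, if
$r_-=1$ then $N_-\subset T_+$. The obstructions below depend only on the
lattices, so they apply to all deformations.

We use the blocks of Kovalev and Lee~\cite{KL}. A K3 surface $S$ with a
non-symplectic involution having fixed points gives a block, by resolving
$(S\times\CP^1)/\Z_2$. Its polarizing lattice is the invariant lattice of the
involution. These lattices are classified by Nikulin's invariants
$(r,a,\delta)$~\cite{N2}.

\begin{example}[Total rank 13]
Take the blocks with invariants $(11,11,1)$ and $(2,0,0)$. Then $N_-=U$,
$N_+^*=\frac12N_+$ and $T_+^*=\frac12T_+$. So all products in $T_+$ are even, and
all squares in $N_+^*$ lie in $\frac12\Z$. We claim that these blocks never
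match, whether or not the lattices are placed orthogonally.

Suppose that they do. Write $k_-=\alpha_1e_1+\alpha_2e_2$, where $e_1,e_2$ is a
standard basis of $N_-$ and $\alpha_1,\alpha_2>0$. Let $e_j'\in N_+^*$ be the
orthogonal projection of~$e_j$. Then $\alpha_1e_1'+\alpha_2e_2'=0$. Neither
$e_j'$ is zero, since $T_+$ does not contain~$U$. Both are orthogonal to $k_+$,
so $(e_j')^2\le-\frac12$.

The vector $x=\alpha_1e_1-\alpha_2e_2$ and its projection
$x'=2\alpha_1e_1'=-2\alpha_2e_2'$ lie in the negative-definite space
$\{k_+,k_-,k_0\}^\bot$. There
$$
|x|^2=2\alpha_1\alpha_2\le4\alpha_1\alpha_2|e_1'|\,|e_2'|=|x'|^2\le|x|^2 .
$$
So $|e_1'|=|e_2'|$ and $\alpha_1=\alpha_2$. Then $e_1-e_2$ is a root orthogonal
both to the period and to a K\"ahler class of $S_+$, which is impossible.
\end{example}

\begin{example}[A block which needs $\CP^3$]
For the invariants $(18,4,0)$ we have $T=U(2)\oplus U(2)$. All squares are
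divisible by~4. So this block matches no block with polarizing lattice
$\langle2\rangle$ or~$\langle6\rangle$.
\end{example}

\begin{example}[A block which needs the quadric]
Let $V$ be the Burkhardt quartic, defined in $\CP^5$ by the vanishing of the
first and fourth elementary symmetric functions of $x_1,\dots,x_6$. Its
singularities are 45 nodes. It has a projective small resolution $Y$. The
orthogonal complement of $H^2(Y)$ in the cohomology lattice of a smooth
anticanonical divisor is
$$
T_Y=A_2(-1)\oplus U(3)\oplus U(3),
$$
see \cite[\S7]{CHNP1}. We construct a block from a special pencil on~$V$.

Put $x_0=x_1-x_2$, and let $\sigma_j$ be the elementary symmetric functions of
$x_3,\dots,x_6$. The equation of $V\subset\CP^4$ becomes
$$
x_0^2\sigma_2=F,\qquad F=4\sigma_4-4\sigma_1\sigma_3+\sigma_1^2\sigma_2 ,
$$
with a node $o$ at $x_3=\dots=x_6=0$. The quartic $F=0$ cuts the smooth quadric
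$\sigma_2=0$ of $\CP^3$ in eight distinct lines. These are
$\{(z_1:\varrho z_1:\varrho^2z_1:z_2)\}$, where $\varrho=e^{2\pi i/3}$, and its
images under permutations. So a general line on the quadric meets $F=0$ in four
distinct points. Choose linear coordinates $x,y,z,u$ such that $\sigma_2=xz+yu$
and such a line is $x=y=0$.

Let $Z_0\subset V\times\CP^1$ be the total space of the pencil $y=sx$. By
adjunction its fibres are anticanonical. The base curve consists of four
distinct lines through~$o$. So $Z_0$ is singular only at the other 44 nodes and
along $\{o\}\times\CP^1$. Near this curve its equation is
$x(z+su)=F(x,sx,z,u)$. The Morse lemma with parameters puts it in the form
$$
x'z'=u^4g(s,u),\qquad g(s,0)=F(0,0,-s,1),
$$
where $g(s,0)$ has simple zeros. The chart at $s=\infty$ is similar. Blowing up
the singular curve is crepant and replaces $u^4$ by $u^2$. A second such blow-up
gives $x'z'=g$, which is smooth.

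Perform these two blow-ups, and resolve the 44 nodes as in~$Y$. Call the
result~$Z$. The proper transform of an ample divisor of $Y$ is positive on the 44
exceptional curves. Adding a large multiple of a relatively ample exceptional
divisor of the blow-ups gives a divisor which is ample over~$Z_0$. So $Z$ is
projective. It is birational to the weak Fano 3-fold $Y$, hence
simply-connected. Together with a general fibre $S$, it is a block.

The surface $S$ is the minimal resolution of a hyperplane section of $V$ with one
$A_3$ point. Each of the three exceptional curves is invariant under the
monodromy, because the two components $x=0$ and $z+su=0$ of the tangent cone are
not exchanged. The inverse image of the hyperplane section in $Y$ has rational
double points, by inversion of adjunction. It is a partial resolution with just
one exceptional curve. So there is a morphism $S\to Y$, which contracts a
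$(-2)$-curve~$\delta$. Both $\delta$ and the image of $H^2(Y)$ are invariant
under the monodromy, so they lie in~$N$.

By simultaneous resolution, the complement of $H^2(Y)$ in $H^2(S,\Z)$ is again
$T_Y$. Thus $\delta$ is a root of $T_Y$ and $T\subset T_Y\cap\delta^\bot$. The
form on $T_Y/3T_Y$ has rank one and $\delta^2\not\equiv0\pmod3$. It follows that
every square in $T$ is divisible by~6. This block therefore matches no block
with polarizing lattice $\langle2\rangle$ or $\langle4\rangle$, and degree~6
cannot be avoided in Theorem~\ref{partner}.
\end{example}

\begin{thebibliography}{99}
\bibitem{Be} A. Beauville, Fano threefolds and K3 surfaces, in {\em The Fano
Conference}, Univ. Torino, 2004, 175--184.
\bibitem{Bo} A. Borel, Some metric properties of arithmetic quotients of
symmetric spaces and an extension theorem, {\em J. Differential Geom.} 6 (1972),
543--560.
\bibitem{BHL} A. P. Braun, E. Heyes and M. Larfors, Classification of projecting
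tops with applications for $G_2$ manifolds, arXiv:2612.38081.
\bibitem{C} J. W. S. Cassels, {\em Rational quadratic forms}, Academic Press,
1978.
\bibitem{CE} H. Cohn and N. Elkies, New upper bounds on sphere packings I,
{\em Ann. of Math.} 157 (2003), 689--714.
\bibitem{CHNP1} A. Corti, M. Haskins, J. Nordstr\"om and T. Pacini,
Asymptotically cylindrical Calabi--Yau 3-folds from weak Fano 3-folds,
{\em Geom. Topol.} 17 (2013), 1955--2059.
\bibitem{CHNP2} A. Corti, M. Haskins, J. Nordstr\"om and T. Pacini,
$G_2$-manifolds and associative submanifolds via semi-Fano 3-folds,
{\em Duke Math. J.} 164 (2015), 1971--2092.
\bibitem{CN} D. Crowley and J. Nordstr\"om, Exotic $G_2$-manifolds,
{\em Math. Ann.} 381 (2021).
\bibitem{FS} R. Friedman and F. Scattone, Type III degenerations of K3 surfaces,
{\em Invent. Math.} 83 (1986), 1--39.
\bibitem{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, The Kodaira dimension of
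the moduli of K3 surfaces, {\em Invent. Math.} 169 (2007), 519--567.
\bibitem{HHN} M. Haskins, H.-J. Hein and J. Nordstr\"om, Asymptotically
cylindrical Calabi--Yau manifolds, {\em J. Differential Geom.} 101 (2015),
213--265.
\bibitem{Hs} J. S. Hsia, Representations by spinor genera, {\em Pacific J. Math.}
63 (1976), 147--152.
\bibitem{I} D. Iacono, Deformations and obstructions of pairs $(X,D)$,
{\em Int. Math. Res. Not.} (2015), 9660--9695.
\bibitem{J} D. D. Joyce, {\em Compact manifolds with special holonomy}, Oxford
University Press, 2000.
\bibitem{Kn1} M. Kneser, Darstellungsma\ss e indefiniter quadratischer Formen,
{\em Math. Z.} 77 (1961), 188--194.
\bibitem{Kn2} M. Kneser, {\em Quadratische Formen}, Springer, 2002.
\bibitem{K} A. Kovalev, Twisted connected sums and special Riemannian holonomy,
{\em J. Reine Angew. Math.} 565 (2003), 125--160.
\bibitem{KL} A. Kovalev and N.-H. Lee, K3 surfaces with non-symplectic involution
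and compact irreducible $G_2$-manifolds, {\em Math. Proc. Cambridge Philos. Soc.}
151 (2011), 193--218.
\bibitem{Ku} S. Kudla, Central derivatives of Eisenstein series and height
pairings, {\em Ann. of Math.} 146 (1997), 545--646.
\bibitem{KM} S. Kudla and J. Millson, Intersection numbers of cycles on locally
symmetric spaces and Fourier coefficients of holomorphic modular forms in several
complex variables, {\em Publ. Math. IH\'ES} 71 (1990), 121--172.
\bibitem{MP} D. Maulik and R. Pandharipande, Gromov--Witten theory and
Noether--Lefschetz theory, in {\em A celebration of algebraic geometry}, Clay
Math. Proc. 18, 2013, 469--507.
\bibitem{N1} V. V. Nikulin, Integral symmetric bilinear forms and some of their
applications, {\em Math. USSR Izv.} 14 (1980), 103--167.
\bibitem{N2} V. V. Nikulin, Factor groups of groups of automorphisms of
hyperbolic forms with respect to subgroups generated by 2-reflections,
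{\em J. Soviet Math.} 22 (1983), 1401--1475.
\bibitem{Sch} W. Schmid, Variation of Hodge structure: the singularities of the
period mapping, {\em Invent. Math.} 22 (1973), 211--319.
\bibitem{W} G. L. Watson, Transformations of a quadratic form which do not
increase the class-number, {\em Proc. London Math. Soc.} 12 (1962), 577--587.
\end{thebibliography}

\end{document}
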